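\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bt}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Mob}{\op{M\ddot{o}b}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Rigidity of Kleinian groups via a single circular slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
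Let $\Ga<\PSL_2(\bc)$ be a finitely generated Zariski dense Kleinian group with limit set $\La$ and disconnected ordinary set, and let $f:\La\to\Sp$ be the boundary map of a Zariski dense discrete faithful representation. Kim and Oh proved, using higher rank dynamics, that $f$ is the restriction of a M\"obius transformation as soon as it sends $C\cap\La$ into a circle for all $C$ in a non-empty open set of circles meeting $\La$.

We give a short elementary proof. It shows that one circle $C$ is enough, provided that $C$ passes through a fixed point of a loxodromic element with irrational rotation angle. The tools are Kronecker's theorem and a first order Taylor expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga<\PSL_2(\bc)$ be a non-elementary Kleinian group, acting on $\Sp=\bc\cup\{\infty\}$ with limit set $\La$ and ordinary set $\Omega=\Sp-\La$. A \emph{boundary map} of a representation $\rho:\Ga\to\PSL_2(\bc)$ is a continuous injection $f:\La\to\Sp$ satisfying
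$$f(\ga\xi)=\rho(\ga)f(\xi)\qquad\text{for all }\ga\in\Ga,\ \xi\in\La.$$
We write $\Mob(\Sp)$ for the group of M\"obius transformations of either orientation. Zariski density always refers to the structure of $\PSL_2(\bc)$ as a real algebraic group.

When $\La=\Sp$, the rigidity theorems of Mostow \cite{Mostow} and Sullivan \cite{Sullivan} are proved by showing that the boundary map is conformal. When $\La\ne\Sp$, a substitute for conformality is that $f$ should keep concyclic points concyclic. McMullen asked whether this property, which says that $f$ preserves ideal tetrahedra of volume zero, forces $\rho$ to be a conjugation. Kim and Oh answered the question in \cite{KO}.

\subsection*{Circular slices}
Let $\cC_\La$ be the set of circles that meet $\La$, with the Hausdorff topology, and put
$$\cC_f=\{C\in\cC_\La: f(C\cap\La)\text{ lies in a circle}\}.$$
Our purpose is to give an elementary proof of the following theorem.

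\begin{theorem}[Kim--Oh {\cite[Theorem 1.1]{KO}}]\label{main}
Suppose that $\Ga$ is finitely generated and Zariski dense, and that $\Omega$ has at least two components. Let $\rho:\Ga\to\PSL_2(\bc)$ be a discrete faithful representation with Zariski dense image and with boundary map $f$.
\begin{enumerate}
\item If $\cC_f=\cC_\La$, then there is $g\in\Mob(\Sp)$ such that $f=g|_\La$ and $\rho$ is the conjugation by $g$.
\item If $\rho$ is not a conjugation, then $\cC_f$ has empty interior in $\cC_\La$.
\end{enumerate}
\end{theorem}

The statements on tetrahedra and on real cross ratios in \cite[Theorem 1.3, Corollary 1.4]{KO} are reformulations of (1).

\subsection*{A single slice}
Call an element of $\PSL_2(\bc)$ an \emph{irrational loxodromic} if it is conjugate to $z\mapsto\la z$ with $0<|\la|<1$ and $\arg\la\notin\pi\bq$. A group $\Ga$ as in Theorem \ref{main} always contains one (Lemma \ref{irr}), so the attracting fixed points of such elements are dense in $\La$. Theorem \ref{main} is therefore a consequence of the following sharper statement.

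\begin{theorem}\label{one}
Suppose that $\Omega$ has at least two components. Let $\rho:\Ga\to\PSL_2(\bc)$ be a representation with Zariski dense image and with boundary map $f$. If some circle $C\in\cC_f$ passes through the attracting fixed point of an irrational loxodromic $\ga\in\Ga$, then there is $g\in\Mob(\Sp)$ such that $f=g|_\La$ and $\rho$ is the conjugation by $g$.
\end{theorem}

The same proof covers the more general setting of doubly stable limit sets considered in \cite[Theorem 4.3]{KO}; see Remark \ref{general}.

\subsection*{On the proof of Theorem \ref{main}}
The proof in \cite{KO} is by contradiction. If $\rho$ is not a conjugation, the self-joining $(\op{id}\times\rho)(\Ga)$ is Zariski dense in $\PSL_2(\bc)\times\PSL_2(\bc)$, and Kim and Oh show that it then has many dense orbits on pairs of circles. This uses Benoist's work on limit cones \cite{Benoist}, Dang's theorem on diagonal flows \cite{Dang} and a theorem of Prasad and Rapinchuk \cite{PR}. An obstruction to density comes from the Koebe--Maskit theorem. The sequel \cite{KO2} treats higher dimensions and a measure theoretic version, again through dense orbits of the self-joining; see also the survey \cite{Oh}.

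We use none of these results, and we find $g$ directly. Choose coordinates in which $\ga(z)=\la z$ and $\rho(\ga)(z)=\mu z$.
\begin{enumerate}
\item Magnifying $C$ by powers of $\ga^{-1}$ produces every line through $0$ in the limit. Since $\Omega$ is disconnected, enough points of the slices survive to show that, in suitable coordinates, $f(z)^l/z^k$ is real on $\La-\{0,\infty\}$ for some non-zero integers $k,l$.
\item We expand this relation to first order at another point of the orbit $\Ga(0)$. The result is that $f(z)=cz$ or $f(z)=c\bar z$.
\end{enumerate}
From the theory of Kleinian groups we need only that $\La$ is infinite, that it contains the fixed points of loxodromic elements, and that every $\Ga$-orbit in $\La$ is dense in $\La$ \cite[\S5.3]{Beardon}.

Two ideas are taken from \cite{KO}. One is to follow a pair of circles to the limit along intersections with $\La$ that persist under perturbation; that a disconnected $\Omega$ supplies such intersections is shown in \cite{KO} and, in all dimensions, in \cite{KO2}. The other is to use an irrational rotation to approximate a circle by circles through two nearby limit points \cite[Corollary 2.5]{KO}. Lemma \ref{irr} is a special case of \cite{PR}; we prove it by the classical bound on roots of unity that goes back to Schur \cite{Schur}. Magnification at a point is familiar from proofs of Mostow rigidity, and step (2) resembles the expansions along homoclinic orbits used for rational maps in \cite{EvS, JX}. To our knowledge, Theorem \ref{one} and its deduction from the relation in (1) are new.

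\subsection*{Question}
Our argument works at a countable set of points of $\La$, so it does not give the almost everywhere statement of \cite{KO2}. Does that statement also have an elementary proof?

\section{Irrational loxodromic elements}

Zariski density of a subgroup $\Delta<\PSL_2(\bc)$ will be used in the following form. Let $P$ be a polynomial in the real and imaginary parts of the matrix entries. If $P$ vanishes on the preimage $\tilde\Delta$ of $\Delta$ in $\SL_2(\bc)$, then it vanishes on $\SL_2(\bc)$.

\begin{lemma}\label{irr}
Every finitely generated Zariski dense subgroup $\Delta<\PSL_2(\bc)$ contains an irrational loxodromic.
\end{lemma}

\begin{proof}
Let $F$ be the field generated by the entries of the elements of $\tilde\Delta$ and their complex conjugates. It is finitely generated, so it has finite degree $d$ over a purely transcendental extension $F_0$ of $\bq$. A root of unity has the same degree over $F_0$ as over $\bq$. Hence only finitely many roots of unity have degree at most $4d$ over $F_0$. Let $N\ge1$ be a common multiple of their orders.

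Let $h\in\tilde\Delta$ have eigenvalues $\tau^{\pm1}$ with $|\tau|\le1$. Both $\tau$ and $\bar\tau$ have degree at most $2$ over $F$, so $\tau/\bar\tau$ has degree at most $4d$ over $F_0$. If $\arg\tau\in\pi\bq$, it follows that $(\tau/\bar\tau)^N=1$, so that $\op{tr}(h^N)=\tau^N+\tau^{-N}$ is real. This trace is also real if $|\tau|=1$. But the polynomial $\op{Im}\op{tr}(h^N)$ does not vanish identically on $\SL_2(\bc)$. So some $h\in\tilde\Delta$ has $|\tau|<1$ and $\arg\tau\notin\pi\bq$, and it acts as a conjugate of $z\mapsto\tau^2z$.
\end{proof}

\section{Stable lines and magnified slices}\label{s3}

Let $\Ga,\rho,f,\ga,C$ be as in Theorem \ref{one}, and let $D$ be a circle containing $f(C\cap\La)$. We may change coordinates in the source and in the target of $f$ independently. So we assume that the attracting and repelling fixed points of $\ga$ are $0$ and $\infty$, and that $f(0)=0$ and $f(\infty)=\infty$. Then
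$$\ga(z)=\la z,\qquad \rho(\ga)(z)=\mu z,\qquad f(\la z)=\mu f(z),$$
where $0<|\la|<1$ and $\arg\la\notin\pi\bq$. Put $\bc^*=\bc-\{0\}$ and $\La^*=\La\cap\bc^*$. By injectivity, $f(\La^*)\subset\bc^*$. For $z\in\La^*$ we have $\mu^nf(z)=f(\la^nz)\to0$, so $|\mu|<1$. Both $C$ and $D$ pass through $0$, and after rotating the two coordinates we assume that both are tangent to the real axis there.

This section is devoted to the following relation.

\begin{prop}\label{angle}
There are non-zero integers $k,l$ such that
\begin{equation}\label{rel}
f(z)^l/z^k\in\br\qquad\text{for all }z\in\La^*.
\end{equation}
Moreover, $\mu\notin\br$.
\end{prop}

Let $\bt$ be the unit circle, and define the homomorphism $\sigma:\bc^*\to\bt$ by $\sigma(z)=z/\bar z$. Lines are regarded as circles through $\infty$. The lines through $0$ are the sets
$$L_s=\sigma^{-1}(s)\cup\{0,\infty\},\qquad s\in\bt.$$
Since $\sigma(\la)$ has infinite order, its positive powers are dense in $\bt$.

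\subsection*{Stable lines}
\begin{Def}
A circle $E$ meets a compact set $K\subset\Sp$ \emph{stably} if every circle in some neighborhood of $E$ meets $K$.
\end{Def}

This is an open condition on $E$, and it is preserved when a M\"obius transformation is applied to both $E$ and $K$.

\begin{lemma}\label{stable}
For every open set $U\subset\bc^*$ meeting $\La$, there are a compact set $K\subset U\cap\La$ and $s\in\bt$ such that $L_s$ meets $K$ stably.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} Some line $L$ meets a compact set $K_0\subset\La\cap\bc$ stably.

Take the line $L$ through two points in different components of $\Omega$, and an open Euclidean disk $B$ containing both points. Any circle close to $L$ contains an arc in $B$ that joins these two components. Such an arc must meet $K_0=\La\cap\overline B$.

\medskip
\noindent{\bf Step 2:} We move $K_0$ into $U$.

Choose $\delta\in\Ga$ with $\delta(0)\in U$. The points $a=\delta^{-1}(0)$ and $b=\delta^{-1}(\infty)$ are distinct and non-zero; one of them may be $\infty$, with the convention $\infty^{-1}=0$. Fix $p\in L\cap\bc$. For large $n$, let $E_n$ be the circle through $p$, $\ga^{-n}a$ and $\ga^{-n}b$. In the coordinate $w=1/(z-p)$, the circle $L$ is a line through $0$, and $E_n$ is the line through two points of the form
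$$\la^na^{-1}+O(|\la|^{2n})\qquad\text{and}\qquad\la^nb^{-1}+O(|\la|^{2n}).$$
These points tend to $0$, and their difference is $\la^n(a^{-1}-b^{-1})(1+o(1))$. As the powers of $\sigma(\la)$ are dense in $\bt$, a subsequence of $E_n$ converges to $L$. Thus $E_n$ meets $K_0$ stably for arbitrarily large $n$.

Since $\delta\ga^n\to\delta(0)$ uniformly on $K_0$, we can choose such an $n$ for which $K=\delta\ga^nK_0$ lies in $U$. The circle $\delta\ga^nE_n$ meets $K$ stably. It passes through $\delta(a)=0$ and $\delta(b)=\infty$, so it is one of the lines $L_s$.
\end{proof}

\subsection*{Proof of Proposition \ref{angle}}
Let $H\subset\bt^2$ be the set of subsequential limits of $(\sigma(\la)^{-n},\sigma(\mu)^{-n})$ as $n\to+\infty$. It is the closed subgroup generated by $(\sigma(\la),\sigma(\mu))$, and it projects onto the first factor. Recall Kronecker's theorem: $H=\bt^2$ unless $\sigma(\mu)^l=\sigma(\la)^k$ for some integers $(k,l)\ne(0,0)$.

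Let $U,K,s$ be as in Lemma \ref{stable}. We claim that
\begin{equation}\label{claim}
\text{if }(s,t)\in H,\text{ then some }z\in K\text{ has }\sigma(z)=s\text{ and }\sigma(f(z))=t.
\end{equation}
Choose $n_j\to+\infty$ with $(\sigma(\la)^{-n_j},\sigma(\mu)^{-n_j})\to(s,t)$. The circle $\la^{-n}C$ is tangent at $0$ to $L_{\sigma(\la)^{-n}}$, and its curvature tends to $0$ as $n\to+\infty$. Hence $\la^{-n_j}C\to L_s$, and likewise $\mu^{-n_j}D\to L_t$. By stability, there is a point $z_j\in K\cap\la^{-n_j}C$ for all large $j$. Then $\la^{n_j}z_j\in C\cap\La$, so $f(z_j)\in\mu^{-n_j}D$. Any accumulation point $z\in K$ of the $z_j$ satisfies $z\in L_s$ and $f(z)\in L_t$. This proves \eqref{claim}.

First take $U$ so small that $\sigma\circ f$ omits some value $t_0\in\bt$ on $U\cap\La$. By \eqref{claim}, $(s,t_0)\notin H$. So $H\ne\bt^2$, and there are integers $(k,l)\ne(0,0)$ with
\begin{equation}\label{kl}
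\sigma(\mu)^l=\sigma(\la)^k.
\end{equation}
It follows that $t^l=s^k$ for all $(s,t)\in H$. Also $l\ne0$, because $\sigma(\la)$ has infinite order, and we may assume $l>0$.

Now let $U\subset\bc^*$ be any open set meeting $\La$. Since $H$ projects onto the first factor, \eqref{claim} gives a point $z\in U\cap\La$ with $\sigma(f(z))^l=\sigma(z)^k$, that is, with $f(z)^l/z^k\in\br$. Such points are thus dense in $\La^*$, and \eqref{rel} follows by continuity.

Suppose that $k=0$. Then for each $\delta\in\Ga$, the point $\rho(\delta)(0)=f(\delta(0))$ is $\infty$ or has real $l$-th power. So $\op{Im}\big((h_{12}\overline{h_{22}})^l\big)=0$ for every matrix $(h_{ij})$ representing an element of $\rho(\Ga)$, contrary to Zariski density. Hence $k\ne0$. Now \eqref{kl} gives $\sigma(\mu)\ne1$, that is, $\mu\notin\br$. \qed

\section{Comparison of multipliers and proof of Theorem \ref{main}}

We begin with a fact about geometric sequences.

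\begin{lemma}\label{seq}
Let $\la,\mu\in\bc-\br$ with $r=\max(|\la|,|\mu|)<1$, and let $u,v\in\bc^*$. If
$$\op{Im}(v\mu^n-u\la^n)=O(r^{2n})\qquad\text{as }n\to+\infty,$$
then $(\mu,v)=(\la,u)$ or $(\mu,v)=(\bar\la,-\bar u)$.
\end{lemma}

\begin{proof}
The power series $\sum_{n\ge0}2i\op{Im}(v\mu^n-u\la^n)\zeta^n$ converges for $|\zeta|<r^{-2}$. Its sum is the rational function
$$\frac{v}{1-\mu\zeta}-\frac{\bar v}{1-\bar\mu\zeta}-\frac{u}{1-\la\zeta}+\frac{\bar u}{1-\bar\la\zeta},$$
which therefore has no pole on the circle $|\zeta|=r^{-1}$. At least one of the four terms has a pole on this circle, and that pole must cancel. Since $\mu\ne\bar\mu$ and $\la\ne\bar\la$, this requires either $\mu=\la$ and $v=u$, or $\mu=\bar\la$ and $v=-\bar u$.
\end{proof}

\subsection*{Proof of Theorem \ref{one}}
We keep the coordinates of Section \ref{s3}, and let $k,l$ be as in Proposition \ref{angle}. Choose $\delta\in\Ga$ with $\delta(0)\in\La^*$, and write $h=\rho(\delta)$. Then $h(0)=f(\delta(0))\in\bc^*$. The function
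$$\Phi(x,y)=\left(\frac{h(y)}{h(0)}\right)^{l}\left(\frac{\delta(x)}{\delta(0)}\right)^{-k}$$
is holomorphic near $(0,0)$, where it has the expansion
$$\Phi(x,y)=1+\beta y-\alpha x+O(|x|^2+|y|^2).$$
The coefficients $\alpha=k\,\delta'(0)/\delta(0)$ and $\beta=l\,h'(0)/h(0)$ are both non-zero.

For $x\in\La$ near $0$ we have $h(f(x))=f(\delta(x))$. Applying \eqref{rel} at $\delta(x)$ and at $\delta(0)$, we see that $\Phi(x,f(x))$ is real. Fix $z\in\La^*$ and take $x=\la^nz$, so that $f(x)=\mu^nf(z)$. Taking imaginary parts in the expansion gives
$$\op{Im}\big(\beta f(z)\,\mu^n-\alpha z\,\la^n\big)=O(r^{2n}),\qquad r=\max(|\la|,|\mu|).$$
By Lemma \ref{seq}, either $\mu=\la$ and $\beta f(z)=\alpha z$, or $\mu=\bar\la$ and $\beta f(z)=-\bar\alpha\bar z$. Since $\la\ne\bar\la$, the same alternative holds for every $z\in\La^*$. As $f$ also fixes $0$ and $\infty$, we conclude that $f=g|_\La$, where
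$$g(z)=(\alpha/\beta)\,z\qquad\text{or}\qquad g(z)=-(\bar\alpha/\beta)\,\bar z.$$
Finally, for each $\eta\in\Ga$, the elements $\rho(\eta)$ and $g\eta g^{-1}$ of $\PSL_2(\bc)$ agree on the infinite set $g(\La)$, so they are equal. \qed

\subsection*{Proof of Theorem \ref{main}}
Both assertions follow if we show that the conclusion of (1) holds whenever $\cC_f$ has an interior point $C_0$ in $\cC_\La$.

Let $\La_{\rm irr}$ be the set of attracting fixed points of irrational loxodromics in $\Ga$. It is $\Ga$-invariant, and it is non-empty by Lemma \ref{irr}, so it is dense in $\La$. Pick $\xi\in C_0\cap\La$, points $\xi_j\in\La_{\rm irr}$ converging to $\xi$, and rotations $R_j\to\op{id}$ of $\Sp$ with $R_j\xi=\xi_j$. The circles $R_jC_0$ belong to $\cC_\La$ and converge to $C_0$. For large $j$, therefore, $R_jC_0$ is a member of $\cC_f$ passing through $\xi_j$, and Theorem \ref{one} applies. \qed

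\begin{rmk}\label{general}
The hypotheses on $\Ga$ can be weakened as in \cite{KO}.
\begin{enumerate}
\item The disconnectedness of $\Omega$ was used only in Step 1 of Lemma \ref{stable}. Kim and Oh call $\La$ \emph{doubly stable} if each of its points lies on a circle $E$ such that $\limsup(E_i\cap\La)$ has at least two points for every sequence of circles $E_i\to E$. In that case, let $L$ be such a circle through $\infty$. Then $L$ meets $\La\cap\{|z|\le R\}$ stably for some $R$, since otherwise some sequence $E_i\to L$ would have $\limsup(E_i\cap\La)\subset\{\infty\}$. So Step 1 still holds.

\item Finite generation was used only in Lemma \ref{irr}, and any Zariski dense Kleinian group $\Ga$ has a finitely generated Zariski dense subgroup. Indeed, take a finitely generated subgroup whose Zariski closure has maximal dimension. The identity component of this closure is non-trivial, and by maximality it is normalized by $\Ga$. It is therefore the whole of the simple group $\PSL_2(\bc)$.
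\end{enumerate}
Thus, let $\Ga$ be any Zariski dense Kleinian group with $\La$ doubly stable, and let $\rho$ be a representation with Zariski dense image and boundary map $f$ that is not a conjugation. Then $\bigcup_{C\in\cC_f}(C\cap\La)$ misses the dense set $\La_{\rm irr}$, so it has empty interior in $\La$. This recovers \cite[Theorem 4.3]{KO}.
\end{rmk}

\end{document}
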